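\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\rar}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}[1]{\overline{#1}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\cls}{\mathrm B}
\newcommand{\dotminus}{\mathbin{\dot{-}}}

\DeclareMathOperator{\unit}{U}
\DeclareMathOperator{\eunit}{EU}
\DeclareMathOperator{\funit}{FU}
\DeclareMathOperator{\kunit}{KU}
\DeclareMathOperator{\elem}{E}
\DeclareMathOperator{\gw}{GW}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
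\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Heis}{Heis}

\begin{document}

\title{Computation of stable odd unitary \(\mathrm K\)-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the stable odd unitary \(K\)-groups of an arbitrary odd form ring, in all degrees, through Grothendieck --- Witt groups of regular forms and classical derived functors. The main step is to show that degeneracy of a projective quadratic module is invisible in the stable homology of its finitary unitary group. In particular, we identify the stable integral homology of the discriminant kernels of all lattices and of the split odd orthogonal groups over all commutative rings.
\end{abstract}

\section{Introduction}

Odd unitary groups were introduced by Victor Petrov in \cite{Petrov}. Besides Bak's groups \cite{Bak} and the split odd orthogonal groups, this class contains the isometry group of any quadratic module, however degenerate. In \cite{Stab} Egor Voronetsky presented all of them as unitary groups of odd form rings.

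Under finiteness conditions the invariants of these groups stabilize as hyperbolic planes are added. For \(K_1\) this was proved by Petrov \cite{Petrov} and Yu \cite{Yu}, and in \cite{Stab} the injective part was deduced from the ordinary stable rank alone. Nina Friedrich \cite{Friedrich} proved homological stability for singular quadratic modules over Bak's form rings. Also, Andrei Lavrenov \cite{Lavrenov} identified the stable \(K_2\) with the Schur multiplier of the elementary subgroup. These results do not say what the limit is. The aim of this paper is to find it.

For regular forms the limit is hermitian \(K\)-theory, developed for general form rings by Marco Schlichting in \cite{Schlichting}. The comparison theorem of Hebestreit and Steimle \cite{HS} makes it accessible even if \(2\) is not invertible, see \cite{Nine} for computations. This theory starts from the fact that the orthogonal sum turns the limit into an infinite loop space. For a fixed degenerate form there is no such structure in general, and already the stable \(K_1\) may be non-abelian.

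The closest earlier results on degenerate forms known to us are the following. In the linear case Quillen \cite{Quillen} showed that the unipotent radical of a stable block triangular group does not affect its homology. Djament \cite{Djament} compared the categories of regular and of all hermitian forms in homology with polynomial coefficients. For lattices the rational stable homology is given by Borel's theorem \cite{Borel}, and abelianizations of discriminant kernels were studied by Gritsenko, Hulek, and Sankaran \cite{GHS}. Our first theorem is also an algebraic counterpart of the theorem of Galatius and Randal-Williams \cite{GRW} on manifolds with arbitrary boundary.

In sections \(2\)--\(4\) we discuss quadratic modules, odd form rings, and the finitary unitary group \(\funit(V)\). This group consists of unitary elements of the form \(1 + x\) with \(x \in V \otimes \inv V\); for a lattice it is the discriminant kernel. Section \(5\) introduces the defect groups \(D_i\). Section \(6\) contains examples based on the theorems proved after it. Let \(H\) be the hyperbolic plane. In section \(7\) we prove
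\begin{theorem*}
Let \(V\) be a projective quadratic module, possibly degenerate, over a ring \(A\) with a quadratic structure \(Q\), and suppose that \(q(V \perp H) = Q\). Then \(\cls{\funit(V \perp H^\infty)}^+\) is equivalent to the identity component of the Grothendieck --- Witt space of \((A, Q)\). In particular, the integral homology of \(\funit(V \perp H^\infty)\) does not depend on \(V\).
\end{theorem*}
The condition on \(Q\) may always be achieved by making \(Q\) smaller. Now let \((R, \Delta)\) be an odd form ring stabilized by infinitely many hyperbolic pairs. It may be assumed special without changing its unitary group. Its first hyperbolic pair gives an idempotent \(e\), a ring \(A = eRe\) with a quadratic structure \(Q\), a module \(M = Re\), and an ideal \((I, \Gamma)\) with \(I = ReR\). Sections \(8\) and \(9\) are devoted to our main result.
\begin{theorem*}
There is an exact sequence
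\begin{align*}
\ldots \rar D_i \rar \gw_i(A, Q) &\rar \kunit_i(R, \Delta) \rar D_{i - 1} \rar \ldots\\
\ldots \rar D_1 \rar \gw_1(A, Q) &\rar \kunit_1(R, \Delta) \rar D_0 \rar \gw_0(A, Q).
\end{align*}
The group \(D_0\) is an extension of \(\unit(R / I, \Delta / \Gamma)\) by an abelian group, and the remaining \(D_i\) are built from torsion products and Dold --- Puppe derived functors of \(M\) as in proposition \ref{Defect}. If \(M\) has projective dimension at most \(d\), then \(\kunit_i(R, \Delta) \cong \gw_i(A, Q)\) for all \(i > 2d + 2\).
\end{theorem*}
There are no assumptions on the stable rank, on commutativity, or on the element \(2\). The theorems concern the limit only, and we do not prove new stability ranges.

\section{Quadratic modules}

In this section and the next one \(A\) is a unital ring with an involution. As in \cite[section 2]{Stab}, a quadratic structure on \(A\) is an abelian group \(Q\) with a right action of the multiplicative monoid of \(A\) and additive maps \(\varphi \colon A \rar Q\), \(\tr \colon Q \rar A\) satisfying
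\begin{gather*}
\varphi(\inv a b a) = \varphi(b) \cdot a, \quad \varphi(\inv a) = \varphi(a), \quad \tr(\varphi(a)) = a + \inv a, \quad \inv{\tr(c)} = \tr(c),\\
\tr(c \cdot a) = \inv a \tr(c) a, \quad c \cdot (a + b) = c \cdot a + \varphi(\inv a \tr(c) b) + c \cdot b.
\end{gather*}
Bak's form rings correspond to surjective \(\varphi\). We do not need \(\lambda\)-involutions, since they disappear in the passage to odd form rings.

A quadratic module is a right \(A\)-module \(V\) with a hermitian form \(B\), linear in the second argument, and a map \(q \colon V \rar Q\) such that
\[q(va) = q(v) \cdot a, \quad \tr(q(v)) = B(v, v), \quad q(v + w) = q(v) + \varphi(B(v, w)) + q(w).\]
Morphisms are the linear maps preserving \(B\) and \(q\); they need not be injective. The automorphism group is \(\unit(V)\). We say that \(V\) is regular if it is finitely generated projective and \(B\) identifies it with its dual. A morphism from a regular module is an embedding onto an orthogonal summand.

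The Gram data of a sequence \(v = (v_1, \ldots, v_m)\) in \(V\) are the elements \(q(v_i)\) and \(B(v_i, v_j)\) for \(i < j\). On a basis of a free module they may be prescribed arbitrarily. A sequence is isotropic if its Gram data vanish. A sequence \(w\) is dual to \(v\) if \(B(v_i, w_j) = \delta_{ij}\). If \(L\) is a free quadratic module with a finite basis \(v\), then the metabolic space \(\mathrm M(L)\) is the regular module with the basis \((v, w)\), where \(w\) is isotropic and dual to \(v\). For \(m = 1\) and \(q(v_1) = c\) we denote it by \(P(c)\). Then \(H = P(0)\) is isomorphic to every \(P(\varphi(a))\).

The Grothendieck --- Witt space of \((A, Q)\) is the group completion of the groupoid of regular quadratic modules under \(\perp\). Its homotopy groups are denoted by \(\gw_i(A, Q)\).

\begin{lemma}\label{Metabolic}
\begin{enumerate}
\item In the above notation \(\mathrm M(L) \cong P(q(v_1)) \perp \ldots \perp P(q(v_m))\). Every regular module embeds into such a sum.
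\item If \(-c \in q(V)\), then \(V \perp P(c) \cong V \perp H\).
\item If \(W\) is regular and an isotropic vector \(w \in W\) has a dual, then \([W] = [w^\perp / wA] + [H]\) in \(\gw_0(A, Q)\).
\end{enumerate}
\end{lemma}
\begin{proof}
For \((1)\) replace \(v_j\) by \(v_j - \sum_{i < j} w_i B(v_i, v_j)\). A regular module embeds into a free one by adding a complement with zero forms.

If an isotropic vector \(w\) has a dual \(v\), then they span a plane \(P(q(v))\), and its orthogonal complement is isomorphic to \(w^\perp / wA\). For \((2)\) apply this to the vectors \(v + u\) and \(w\), where \((v, w)\) is the basis of \(P(c)\), \(u \in V\), and \(q(u) = -c\). Taking \(V = P(-c)\) we get \([P(c)] = [H]\), and \((3)\) follows.
\end{proof}

Let \(H^\infty\) be the orthogonal sum of countably many copies of \(H\), and let \(P^\infty\) be the orthogonal sum of countably many copies of each \(P(c)\), \(c \in Q\). The finite subsums of \(P^\infty\) are cofinal among regular modules. Let \(G\) be the union of their unitary groups. By the group completion theorem \cite[IV.4]{Weibel}, the identity component of the Grothendieck --- Witt space is the plus construction of \(\cls G\) with respect to \([G, G]\).

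\section{Finitary unitary groups}

Let \(R\) be a ring with an involution, not necessarily unital. The group \(\Heis(R) = R \times R\) has the operations
\[(x, y) \dotplus (x', y') = (x + x', y - \inv x x' + y'), \quad (x, y) \cdot r = (xr, \inv r y r).\]
We write \(\pi(x, y) = x\), \(\rho(x, y) = y\), and \(\phi(t) = (0, t - \inv t)\). A special odd form ring is a pair \((R, \Delta)\), where \(\Delta\) is a subgroup stable under the action of \(R\) and
\[\phi(R) \leq \Delta \leq \{(x, y) \mid \inv x x + y + \inv y = 0\}.\]
Then \(\Delta\) is also stable under \(R \rtimes \mathbb Z\) and contains all commutators of \(\Heis(R \rtimes \mathbb Z)\). We denote the congruence modulo \(\Delta\) by \(\equiv\). Let also
\[\ell(x, y) = y - \inv x, \quad \text{so that} \quad u \dotplus (1, 0) = (1 + \pi(u), \ell(u)).\]
The unitary group \(\unit(R, \Delta)\) consists of the invertible \(g = 1 + x \in 1 + R\) such that \((x, \inv x) \in \Delta\), or, equivalently, \((g, 0) \equiv (1, 0)\). They satisfy \(g^{-1} = \inv g\).

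The following is a version of the canonical construction from \cite[section 3]{Twisted}. For a quadratic module \(V\) let \(\inv V\) be the conjugate left module and \(S(V) = V \otimes_A \inv V\). This is a ring with an involution acting on \(V\):
\[(v \otimes \inv w)(v' \otimes \inv{w'}) = v B(w, v') \otimes \inv{w'}, \quad \inv{v \otimes \inv w} = w \otimes \inv v, \quad (v \otimes \inv w) u = v B(w, u).\]
Let \(\Theta(V) \leq \Heis(S(V))\) be generated by \(\phi(S(V))\) and the elements
\begin{equation}\label{Generators}
(v \otimes \inv w, wa \otimes \inv w), \quad \text{where } q(v) + \varphi(a) = 0.
\end{equation}
Then \((S(V), \Theta(V))\) is a special odd form ring, functorial in \(V\). Its unitary group \(\funit(V)\) will be called the finitary unitary group. For \(\xi \in \Hom_A(V, A)\) we put \((v \otimes \inv w) \inv \xi = v\, \inv{\xi(w)}\).

\begin{lemma}\label{Equations}
If \(V\) is projective, then \((x, y) \in \Theta(V)\) if and only if
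\[\inv x x + y + \inv y = 0 \quad \text{and} \quad q(x \inv \xi) + \varphi(\xi(y \inv \xi)) = 0 \text{ for all } \xi \in \Hom_A(V, A).\]
If \(\tr\) is injective, then the second condition follows from the first one.
\end{lemma}
\begin{proof}
Both left hand sides are homomorphisms on \(\Heis(S(V))\) vanishing on the generators. Conversely, choose finitely many \(w_j\) and \(\xi_j\) such that \(u = \sum_j w_j \xi_j(u)\) for all vectors \(u\) occurring in \(x\) and \(y\). Let \(v_j = x \inv{\xi_j}\) and \(a_{ij} = \xi_i(y \inv{\xi_j})\). Then
\[x = \sum_j v_j \otimes \inv{w_j}, \quad y = \sum_{i, j} w_i a_{ij} \otimes \inv{w_j}, \quad B(v_i, v_j) = -a_{ij} - \inv{a_{ji}}.\]
Hence \((x, y)\) is the sum of the generators \((v_j \otimes \inv{w_j}, w_j a_{jj} \otimes \inv{w_j})\) in increasing order and of \(\phi(\sum_{i < j} w_j a_{ji} \otimes \inv{w_i})\). The last claim follows by applying \(\tr\).
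\end{proof}

\begin{lemma}\label{Stabilizer}
Let \(V\) be a projective quadratic module. Then:
\begin{enumerate}
\item The group \(\funit(V)\) acts on \(V\) by isometries, and \(\funit(V) = \unit(V)\) for regular \(V\).
\item If \(V'\) is a direct summand of \(V\), not necessarily orthogonal, then \(\funit(V') = \funit(V) \cap (1 + S(V'))\).
\item If a finite sequence \(v\) has a dual, then its stabilizer in \(\funit(V)\) is \(\funit(v^\perp)\).
\end{enumerate}
\end{lemma}
\begin{proof}
For \(y = \inv x\) and \(\xi = B(v, -)\) the second equation of lemma \ref{Equations} says that \(q(v + xv) = q(v)\). If \(V\) is regular, then all \(\xi\) are of this form and \(S(V) = \End_A(V)\). The claim \((2)\) follows from the same lemma, since functionals on \(V'\) extend to \(V\).

Let \(w\) be dual to \(v\), so \(V = v^\perp \oplus \bigoplus_j w_j A\). Any \(x \in S(V)\) has the form \(x' + \sum_j x v_j \otimes \inv{w_j}\) with \(x' \in V \otimes \inv{v^\perp}\). If \(1 + x\) fixes \(v\), then so does \(1 + \inv x\). Hence both \(x\) and \(\inv x\) lie in \(V \otimes \inv{v^\perp}\), that is, \(x \in S(v^\perp)\). The converse is clear.
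\end{proof}

Note that if \(W\) is regular, then two morphisms \(W \rar V\) with orthogonal images are conjugate under \(\funit(V)\), namely by the image of the transposition from \(\unit(W \perp W)\).

Let \(\Sigma\) be the alternating group on five letters. For a discrete or simplicial group \(G\) with a homomorphism \(\Sigma \rar G\) we denote by \(\cls G^+\) the homotopy pushout of \(\cls G \leftarrow \cls \Sigma \rar \cls \Sigma^+\). This is a functorial model, in the style of Loday \cite{Loday}, of the plus construction with respect to the normal closure of \(\Sigma\).

We call a quadratic module large if it is projective and has \(H^\infty\) as an orthogonal summand. Any two morphisms from \(H^5\) to a large \(V\) are conjugate, being orthogonal to a third one. Hence the normal closure \(\elem(V)\) of the image of \(\Sigma \leq \unit(H^5)\) in \(\funit(V)\) is well-defined and functorial. It contains all even permutations of pairwise orthogonal hyperbolic planes. A morphism of large modules is a \(K\)-equivalence if it induces isomorphisms on \(\funit(-) / \elem(-)\) and on \(\mathrm H_*(\elem(-), \mathbb Z)\). This means exactly that it induces a homotopy equivalence of the plus constructions. The class of \(K\)-equivalences has the two-out-of-three property and is closed under retracts and directed unions.

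\begin{lemma}\label{Shift}
If \(V\) is large, then \(V \rar V \perp H\) is a \(K\)-equivalence.
\end{lemma}
\begin{proof}
Write \(V = V_0 \perp H_1 \perp H_2 \perp \ldots\) and \(V' = V \perp H_0\). The shift \(H_i \rar H_{i + 1}\) is an isomorphism \(V' \rar V\), so it suffices to consider it as an endomorphism of \(V'\). On each \(V_0 \perp H_0 \perp \ldots \perp H_n\) it agrees with an even permutation of the planes. So on the finitary unitary group of this summand it acts as conjugation by an element of \(\elem(V')\). Hence it induces the identity on \(\funit(V') / \elem(V')\) and on the homology of \(\elem(V')\).
\end{proof}

\section{Stable odd form rings}

For general odd form rings, hyperbolic pairs, and elementary transvections \(T_{ij}(x)\), \(T_i(u)\) we use the notation of \cite[sections 3--5]{Stab}. An odd form ring with a hyperbolic pair has canonical extensions with free orthogonal hyperbolic families of all ranks \cite[section 9]{Stab}. We call their direct limit \((R, \Delta)\) a stable odd form ring. Thus \(R\) contains elements \(e_{ij}\) for all integers with \(ij > 0\) such that
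\[e_{ij} e_{kl} = \delta_{jk} e_{il}, \quad \inv{e_{ij}} = e_{-j, -i},\]
every element of \(R\) or \(\Delta\) is annihilated by almost all \(e_i = e_{ii}\), and there are \(q_i = q_i \cdot e_i \in \Delta\) with \(\pi(q_i) = e_i\), \(\rho(q_i) = 0\). The elementary subgroup \(\eunit(R, \Delta)\) is perfect and normal by \cite[lemma 3 and section 11]{Stab}. The stable odd unitary \(K\)-groups are
\[\kunit_i(R, \Delta) = \pi_i(\cls{\unit(R, \Delta)}^+), \quad i \geq 1,\]
where the plus construction is taken with respect to \(\eunit(R, \Delta)\). For \(i = 1\) this is the limit of the functors studied in \cite{Stab}, and for \(i = 2\) it is the Schur multiplier from \cite{Lavrenov}.

\begin{lemma}\label{Special}
For every stable odd form ring \((R, \Delta)\) there is a special stable odd form ring with the same unitary and elementary unitary groups.
\end{lemma}
\begin{proof}
The group \(\Delta / \phi(R)\) is a right \(R\)-module, and \(\pi\) is injective on its submodule generated by the \(q_i\). Let \(X\) be the factor by this submodule and \([u] \in X\) be the class of \(u\). If \(\pi(u) = 0\) and \([u] = 0\), then \(u \in \phi(R)\). Since \(\rho\) is injective on \(\phi(R)\), any \(u \in \Delta\) is determined by \(\pi(u)\), \([u]\), and \(\rho(u)\).

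Let \(R' = R \oplus X \oplus \inv X\) be the split square-zero extension with \(RX = \inv X R = 0\). Let \(\Delta'\) consist of all \((x, y) \in \Heis(R')\) such that \(\inv x x + y + \inv y = 0\) and
\[x \in \pi(u) + [u] + \inv X, \quad y \in \rho(u) + X + \inv X\]
for some \(u \in \Delta\). This is a special stable odd form ring, and \((x, y) \mapsto u\) defines a surjective morphism onto \((R, \Delta)\) preserving the hyperbolic family. Take \(g \in \unit(R, \Delta)\) and \(u = \gamma(g)\). The lifts of \(g\) are the elements \(1 + x\) with \(x = \pi(u) + [u] + \inv \zeta\), \(\zeta \in X\), and \(\inv x x + x + \inv x = 0\). This equation reads \(\zeta \alpha(g) + [u] = 0\) and has a unique solution. Finally, elementary transvections lift to elementary transvections.
\end{proof}

From now on \((R, \Delta)\) is stable and special. Let
\[e = e_1 + e_{-1}, \quad A = eRe, \quad M = Re, \quad B(v, w) = \inv v w.\]
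The image \(Q\) of \(M \times A\) in \(\Heis(R) / \Delta\) is a quadratic structure on \(A\) with \(\varphi(a) = (0, a)\) and \(\tr(v, a) = \inv v v + a + \inv a\). The map \(q(v) = (v, 0)\) makes \(M\) a quadratic module. For \(k \geq 1\) the vectors \(e_{2k - 1, 1} + e_{-2k, -1}\) and \(e_{1 - 2k, -1} + e_{2k, 1}\) form a hyperbolic basis of the sum of \(e_i M\) over \(|i| \in \{2k - 1, 2k\}\). Hence
\[M = M_0 \perp H^\infty, \quad q(M) = Q,\]
where \(M_0\) is the common annihilator of all \(e_i\) in \(M\). The module \(M_0\) need not be projective.

Let \(I = ReR\), and let \(\Gamma \leq \Delta\) be generated by \(\Delta \cdot I\) and \(\phi(I)\). The homomorphism
\[\mu \colon S(M) \rar R, \quad v \otimes \inv w \mapsto v \inv w\]
sends the generator \eqref{Generators} to \((v, a) \cdot \inv w\), so it maps \((S(M), \Theta(M))\) onto \((I, \Gamma)\). It identifies \(S(H^\infty)\) with \(\sum_{i, j} e_i R e_j\). In particular, we have a homomorphism \(\Sigma \rar \unit(R, \Delta)\).

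\begin{lemma}\label{Closure}
The image of \(\Sigma\) lies in \(\eunit(R, \Delta)\), and its normal closure in this group is the whole \(\eunit(R, \Delta)\).
\end{lemma}
\begin{proof}
The finitary even permutations of the hyperbolic pairs form a simple group containing \(\Sigma\). Their matrices are products of \(T_{ij}(\pm e_{ij})\) with \(i, j > 0\). Modulo the normal closure of \(\Sigma\) all these permutations are trivial, so all \(T_{ij}(e_{ij})\) with \(i, j > 0\) coincide. By \cite[lemma 2]{Stab} we have \(T_{ij}(x) = T_{-j, -i}(-\inv x)\) and
\[[T_{ij}(x), T_{jk}(y)] = T_{ik}(xy), \quad [T_i(u), T_{ij}(x)] = T_{-i, j}(\rho(u) x)\, T_j(\dotminus u \cdot (-x)).\]
The first commutator formula shows that \(T_{ij}(e_{ij})\) becomes trivial for \(ij > 0\), and then, with \(y = e_{jk}\), that every \(T_{ik}(x)\) does. The second one with \(x = -e_{ij}\) gives the same for every \(T_j(u)\).
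\end{proof}

\section{Defect groups}

Choose a simplicial projective resolution \(L_\bullet \rar M_0\), pull back the forms to it, and put \(F_\bullet = L_\bullet \perp H^\infty\). The kernel \(K_\bullet\) of \(F_\bullet \rar M\) is acyclic, and its elements are isotropic and orthogonal to everything. Let
\begin{gather*}
J_p = \Ker(S(F_p) \rar R), \quad \Xi_p = \Ker(\Theta(F_p) \rar \Delta),\\
N_p = \Ker(\funit(F_p) \rar \unit(R, \Delta)).
\end{gather*}
The defect groups in positive degrees are
\[D_i = \pi_{i - 1}(N_\bullet).\]
They do not depend on the resolution, since any two resolutions are simplicially homotopy equivalent over \(M_0\).

\begin{lemma}\label{Adjust}
We have \(J_p^3 = 0\). If \(u \in \Theta(F_p)\) and \(z \in \Ker(S(F_p) \rar S(M))\), then there is \(u' \in \Theta(F_p)\) with the same image in \(\Theta(M)\) as \(u\) and with \(\ell(u') = \ell(u) + z\).
\end{lemma}
\begin{proof}
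Elements of \(J_p\) map \(F_p\) to \(K_p\), hence \(S(F_p) J_p S(F_p) = 0\). Write \(z = t + \inv{t'}\) with \(t, t' \in K_p \otimes \inv{F_p}\). For any \(x \in K_p \otimes \inv{F_p}\) we have \((x, 0) \in \Theta(F_p)\) and \(\inv x S(F_p) = 0\). So we may take \(u' = (-t - t', 0) \dotplus \phi(t) \dotplus u\).
\end{proof}

In order to define \(D_0\), note that \(S(M)\) is an \(R\)-bimodule, \(xy = \mu(x) y = x \mu(y)\), and \(\Theta(M)\) is stable under \(R \rtimes \mathbb Z\). In particular, \(I\) annihilates \(\Ker(\mu)\) from both sides. Let
\[\Phi = \{(\alpha, z) \in (1 + R) \times S(M) \mid (\alpha, \mu(z)) \equiv (1, 0),\ \alpha \inv \alpha \in 1 + I\}.\]
Informally, \(\alpha\) is unitary up to the error \(z\) of finite rank. More precisely,
\begin{equation}\label{Error}
\inv \alpha \alpha + \mu(z + \inv z) = 1, \quad q(\alpha v) + \varphi(B(v, zv)) = q(v) \text{ for } v \in M.
\end{equation}
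The set \(\Phi\) is a monoid with a left action of \(\Theta(M)\):
\begin{align}
(\alpha, z)(\alpha', z') &= (\alpha \alpha', \inv{\alpha'} z \alpha' + z'), \label{Product}\\
(x, y) \dotplus (\alpha, z) &= (\mu(x) + \alpha, y - \inv x \alpha + z). \notag
\end{align}
Let \(D_0\) be the set of orbits. The group \(\unit(R / I, \Delta / \Gamma)\) is defined as in \cite[section 3]{Stab}. It consists of all \(\gamma \in \Delta / \Gamma\) such that, modulo \(I\), \(\rho(\gamma) = \inv{\pi(\gamma)}\) and \(1 + \pi(\gamma)\) is invertible. The product of \(\gamma\) and \(\gamma'\) is \(\gamma \cdot (1 + \pi(\gamma')) \dotplus \gamma'\).

\begin{lemma}\label{DZero}
The product \eqref{Product} makes \(D_0\) a group, and the sequence
\[\Xi_0 \xrightarrow{\ell} \Ker(\mu) \rar D_0 \rar \unit(R / I, \Delta / \Gamma) \rar 1\]
is exact.
\end{lemma}
\begin{proof}
Let \(f = (\alpha, z)\), \(f' = (\alpha', z')\), and \(u = (x, y)\). Using the first equation \eqref{Error} we obtain
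\[(u \dotplus f) f' = u \cdot \alpha' \dotplus f f', \quad f (u \dotplus f') = (\alpha x, y + \inv x z x) \dotplus \phi(\inv{\alpha'} z x) \dotplus f f'.\]
If \(u\) is a generator \eqref{Generators}, then so is \((\alpha x, y + \inv x z x)\) by the second equation \eqref{Error}. Hence \(D_0\) is a monoid.

The map \(f \mapsto (\alpha, \mu(z)) \dotminus (1, 0)\) induces a homomorphism \(D_0 \rar \unit(R / I, \Delta / \Gamma)\). It is surjective, because a lift \(u \in \Delta\) of a unitary element satisfies \(\ell(u) \in I = \mu(S(M))\). Since \(\Theta(M)\) maps onto \(\Gamma\), the fiber over the identity consists of the classes of \((1, z)\) with \(z \in \Ker(\mu)\). These classes are invertible, so \(D_0\) is a group. Finally, \((1, z) = (x, y) \dotplus (1, 0)\) means that \(z = \ell(x, y)\) and \(\mu(x) = \mu(y) = 0\).
\end{proof}

Let \(V^\ev = \{v \in V \mid q(v) \in \varphi(A)\}\) be the even submodule of a quadratic module \(V\). For projective \(F\) let \(\Lambda(F) = \{y \in S(F) \mid (0, y) \in \Theta(F)\}\). By lemma \ref{Equations} this is a functor of the underlying module. It has degree at most \(2\), being a subfunctor of \(F \otimes \inv F\). For example, in the orthogonal case it is the exterior square. Its derived functors in the sense of \cite{DoldPuppe} are \(\mathrm L_i \Lambda(M) = \pi_i(\Lambda(F_\bullet))\).

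\begin{prop}\label{Defect}
There are exact sequences
\begin{align*}
\ldots &\rar \pi_i(\Xi_\bullet) \rar \pi_i(J_\bullet) \rar D_i \rar \pi_{i - 1}(\Xi_\bullet) \rar \ldots\\
\ldots &\rar \pi_0(\Xi_\bullet) \rar \pi_0(J_\bullet) \rar D_0 \rar \unit(R / I, \Delta / \Gamma) \rar 1
\end{align*}
and
\[\ldots \rar \mathrm L_i \Lambda(M) \rar \pi_i(\Theta(F_\bullet)) \rar \Tor_i^A(M^\ev, \inv M) \rar \mathrm L_{i - 1} \Lambda(M) \rar \ldots\]
Here \(\pi_i(J_\bullet) = \Tor_i^A(M, \inv M)\) and \(\pi_i(\Xi_\bullet) = \pi_i(\Theta(F_\bullet))\) for \(i \geq 1\), while \(\pi_0(J_\bullet) = \Ker(\mu)\) and \(\pi_0(\Xi_\bullet)\) is the kernel of \(\pi_0(\Theta(F_\bullet)) \rar \Delta\). If \(M\) has projective dimension at most \(d\), then \(D_i = 0\) for \(i > 2d + 1\).
\end{prop}
\begin{proof}
The factors \(S(F_\bullet) / J_\bullet = I\) and \(\Theta(F_\bullet) / \Xi_\bullet = \Gamma\) are constant. Together with the Eilenberg --- Zilber theorem this gives the formulas for the homotopy groups.

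The map \(u \mapsto u \dotplus (1, 0)\) identifies \(\Xi_p\) with the set of \((\alpha, z) \in (1 + J_p) \times J_p\) congruent to \((1, 0)\) modulo \(\Theta(F_p)\). Since \(J_p\) is nilpotent, this set is a group under \eqref{Product}, and we use this law on \(\pi_0(\Xi_\bullet)\) in the first sequence. The subgroup \(N_p\) is given by \(z = 0\), and its cosets are the non-empty fibers of \(\ell \colon \Xi_p \rar J_p\). By lemma \ref{Adjust} the image of \(\ell\) is a union of components of \(J_\bullet\). So \(\ell\) is a principal fibration over these components with the fiber \(N_\bullet\). Its homotopy sequence, followed by lemma \ref{DZero}, is the first sequence.

The second one comes from the extension
\[0 \rar \Lambda(F_\bullet) \rar \Theta(F_\bullet) \xrightarrow{\pi} F_\bullet^\ev \otimes_A \inv{F_\bullet} \rar 0,\]
since \(F_\bullet^\ev \rar M^\ev\) is surjective with the acyclic kernel \(K_\bullet\). If \(M\) has a projective resolution of length \(d\), then both torsion products vanish above the degree \(d\). Derived functors of a functor of degree at most \(2\) vanish on \(M\) above the degree \(2d\) by \cite[4.23]{DoldPuppe}. This proves the last claim.
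\end{proof}

\section{Examples}

The examples below rely on theorems \ref{Projective} and \ref{Main}. They are not used in the proofs.

\begin{example}\label{Injective}
Suppose that \(M\) is projective and \(\mu\) is injective. Using the constant resolution we get \(D_i = 0\) for \(i \geq 1\) and \(\funit(M) = \unit(I, \Gamma)\). Hence the congruence subgroup \(\unit(I, \Gamma)\) has the homology of the identity component of the Grothendieck --- Witt space, \(\kunit_i(R, \Delta) \cong \gw_i(A, Q)\) for \(i \geq 2\), and the sequence
\[1 \rar \gw_1(A, Q) \rar \kunit_1(R, \Delta) \rar \unit(R / I, \Delta / \Gamma) \rar \gw_0(A, Q)\]
is exact.
\end{example}

\begin{example}\label{Lattices}
Let \(L\) be an even lattice of any signature and any non-zero discriminant. It is a quadratic module over \(A = Q = \mathbb Z\) with \(\tr(c) = 2c\). Here \(S(L) = \Hom(L^\vee, L)\) is a subring of \(\End(L \otimes \mathbb Q)\). By lemma \ref{Equations}, \(\funit(L)\) is the discriminant kernel \(\widetilde{\mathrm O}(L)\), the group of isometries acting trivially on \(L^\vee / L\). Hence
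\[\varinjlim_n \mathrm H_*(\mathrm O(H^n), \mathbb Z) \rar \varinjlim_n \mathrm H_*(\widetilde{\mathrm O}(L \perp H^n), \mathbb Z)\]
is an isomorphism, including the torsion at the primes dividing the discriminant. For an odd lattice we take \(q(v) = B(v, v)\), and the limit is the homology of the identity component of the symmetric Grothendieck --- Witt space of \(\mathbb Z\).

By hermitian Morita equivalence, alternating lattices are quadratic modules over the ring of integer \((2 \times 2)\)-matrices with the adjugate involution, where \(Q\) is the group of scalar matrices. So the paramodular groups of type \((1, \ldots, 1, d_1, \ldots, d_r)\) with the canonical level structure have the same stable integral homology as \(\mathrm{Sp}(2n, \mathbb Z)\).
\end{example}

\begin{example}\label{OddOrth}
Let \(A = Q\) be any commutative ring with the trivial involution and \(\varphi(a) = a\). The split quadratic module \(V\) of rank \(2n + 1\) is the orthogonal complement of a vector \(u\) with \(q(u) = -1\) in the last plane of \(H^{n + 1}\). By lemma \ref{Stabilizer}, \(\funit(V)\) is the stabilizer of \(u\) in \(\mathrm O(2n + 2, A)\). The kernel of the Dickson invariant on this stabilizer is \(\mathrm{SO}(2n + 1, A)\), compare \cite[proposition 4]{Stab}. A \(K\)-equivalence induces a homology isomorphism on the preimages of any subgroup of \(\funit / \elem\). Hence
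\[\varinjlim_n \mathrm H_*(\mathrm{SO}(2n, A), \mathbb Z) \cong \varinjlim_n \mathrm H_*(\mathrm{SO}(2n + 1, A), \mathbb Z),\]
and the series \(\mathsf B\) and \(\mathsf D\) have the same higher \(K\)-groups even if \(2\) is not invertible.
\end{example}

\begin{example}\label{Linear}
Let \(X\) be an arbitrary module over a unital ring \(C\) and \(X^* = \Hom_C(X, C)\). Put \(R' = \varinjlim_n \End_C(X \oplus C^n)\), \(R = {R'}^\op \times R'\), and take the largest \(\Delta\). Then \(\unit(R, \Delta) = \varinjlim_n \Aut_C(X \oplus C^n)\) and \(\gw_i(A, Q) = \mathrm K_i(C)\). Each \(J_p\) is the product of a ring and its opposite, and by lemma \ref{Equations} the projection to one factor identifies \(N_p\) with this factor as a set. So
\[D_1 = \Ker(X \otimes_C X^* \rar \End_C(X)), \quad D_i = \Tor_{i - 1}^C(X, X^*) \text{ for } i \geq 2.\]
Here \(\ell \colon \Xi_0 \rar \Ker(\mu)\) is surjective, and \(D_0\) is the group of units of \(\End_C(X)\) modulo the image of \(X \otimes_C X^*\). For instance, let \(G\) be a finite group, \(C = \mathbb Z[G]\), and \(X = \mathbb Z\). Then \(D_0 = (\mathbb Z / |G| \mathbb Z)^*\), \(D_1 = 0\), and \(D_i = \mathrm H_{i - 1}(G, \mathbb Z)\) for \(i \geq 2\). Thus infinitely many defect groups may be non-zero.
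\end{example}

\section{Stabilizers of frames}

In this section \((A, Q)\) is arbitrary. We need the same argument twice, so let \((Z, Q')\) be either \((H^\infty, \varphi(A))\) or \((P^\infty, Q)\). We consider projective quadratic modules \(V\) having \(Z\) as an orthogonal summand. The vectors \(v \in V\) with \(q(v) \in Q'\) form a submodule. A frame is a finite sequence in this submodule that has a dual in the same submodule.

The proof of the next proposition uses a complex whose quotient consists of Gram matrices. Quotients of this kind also appear in Sarwar and Schlichting's work \cite{SS} on symplectic groups.

\begin{prop}\label{Frames}
Suppose that \(V \rar V \perp P(c)\) is a \(K\)-equivalence for all \(V\) as above and all \(c \in Q'\). Then for every such \(V\) the following are \(K\)-equivalences:
\begin{enumerate}
\item \(v^\perp \rar V\) for any frame \(v\);
\item \(V \rar V \perp L\) for any projective quadratic module \(L\) with \(q(L) \subseteq Q'\).
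\end{enumerate}
\end{prop}
\begin{proof}
Let \(G = \funit(V)\) and \(E = \elem(V)\). Their stabilizers of a frame \(v\) are denoted by \(G_v\) and \(E_v\), so \(G_v = \funit(v^\perp)\) by lemma \ref{Stabilizer}.

First we describe the orbits. If \(L\) is free of finite rank and \(q(L) \subseteq Q'\), then by lemma \ref{Metabolic} the space \(\mathrm M(L)\) embeds into \(Z\) orthogonally to any given finite subset of \(V\). In particular, all Gram data with values of \(q\) in \(Q'\) are realized by frames orthogonal to this subset. Adding to a dual of a frame \(v\) an orthogonal sequence with the opposite Gram data, we obtain an isotropic dual \(w\). Then \((v, w)\) is a basis of a metabolic submodule \(W\). By the assumption and lemma \ref{Metabolic}, \(W^\perp \rar V\) is a \(K\)-equivalence, whence
\begin{equation}\label{Vertex}
G = E\, G_{(v, w)}, \quad E_{(v, w)} = \elem(W^\perp), \quad \mathrm H_*(E, E_{(v, w)}) = 0.
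\end{equation}
Here and below the relative homology has integer coefficients. Any two embeddings of \(W\) are orthogonal to a third one, so they are conjugate under \(G\). By \eqref{Vertex} it follows that \(E\) is transitive on the frames with given Gram data, and that \(G_v / E_v \cong G / E\). In order to prove \((1)\) it remains to show that
\[\mathrm H_*(E, E_v) = 0 \quad \text{and} \quad E_v = \elem(v^\perp).\]

Let \(m\) be the length of \(v\). Consider the semi-simplicial set \(X\) whose \(p\)-simplices are the tuples \((w^0, \ldots, w^p)\) of isotropic duals of \(v\) such that the concatenation \((v, w^0, \ldots, w^p)\) is a frame. We claim that \(X\) is contractible. Take finitely many simplices, and for each of the corresponding frames \(u\) choose a dual \(u'\) as in the definition of a frame. Fix an isotropic dual \(w\) of \(v\). Let \((h, h')\) be the hyperbolic basis of a copy of \(H^m\) orthogonal to all these vectors. Then \(w + h\) is an isotropic dual of \(v\), and \((u, w + h)\) is a frame with the dual \((u' - h' B(w, u'), h')\), where \(B(w, u')\) is the matrix of pairings. So every finite subcomplex lies in a cone with the vertex \(w + h\).

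Let \(Y\) be the semi-simplicial set whose \(p\)-simplices are arbitrary families \((b_{st})_{0 \leq s < t \leq p}\) of \((m \times m)\)-matrices over \(A\). It is contractible too: appending the matrices \(b_{s, p + 1} = 0\) retracts the cone over \(Y\) onto \(Y\). The matrices \(b_{st} = B(w^s, w^t)\) are the only part of the Gram data of \((v, w^0, \ldots, w^p)\) that is not prescribed. Hence, by the description of the orbits, they identify \(X / E_v\) with \(Y\).

The map \(X \rar Y\) is equivariant with respect to \(E_v \rar E\), where \(E\) acts on \(Y\) trivially. Since both are contractible, Shapiro's lemma gives a relative spectral sequence
\[\mathcal E^1_{pj} = \bigoplus_{y \in Y_p} \mathrm H_j(E, E_{u(y)}) \Longrightarrow \mathrm H_{p + j}(E, E_v),\]
where \(u(y) = (v, w^0, \ldots, w^p)\) is a frame representing \(y\). The column \(p = 0\) vanishes by \eqref{Vertex}. Suppose that \(\mathrm H_j(E, E_u) = 0\) for all frames \(u\) and all \(j < k\). Then \(\mathcal E^1_{pj} = 0\) for \(p + j = k\), so \(\mathrm H_k(E, E_v) = 0\) for all frames \(v\). By induction the relative homology vanishes in all degrees.

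For the second equality we use Armstrong's argument \cite{Armstrong}. By \eqref{Vertex} the normal subgroup \(\elem(v^\perp)\) of \(E_v\) contains the stabilizers of all vertices of \(X\). Hence \(E_v / \elem(v^\perp)\) acts freely on the connected complex \(X / \elem(v^\perp)\) with the simply connected quotient \(Y\). So this group is trivial, and \((1)\) is proved.

In \((2)\) suppose first that \(L\) has a finite basis \(v\), and let \((v, w)\) be the basis of \(\mathrm M(L)\). The vectors \(u_j = v_j - \sum_i w_i B(v_i, v_j)\) form a frame with the dual \(w\), and its orthogonal complement in \(V \perp \mathrm M(L)\) is \(V \perp L\). In the sequence
\[V \rar V \perp L \rar V \perp \mathrm M(L)\]
the second map is a \(K\)-equivalence by \((1)\) and the composition is one by the assumption. Hence so is the first map. Any free module is a directed union of free summands of finite rank. Any projective quadratic module is a retract of a free one, obtained by adding a complement with zero forms.
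\end{proof}

\begin{theorem}\label{Projective}
Let \(V\) be a large quadratic module with \(q(V) = Q\). Then the inclusions
\[V \rar V \perp P^\infty \leftarrow P^\infty\]
are \(K\)-equivalences, and \(\cls{\funit(V)}^+\) is equivalent to the identity component of the Grothendieck --- Witt space of \((A, Q)\). Every morphism between two such modules is a \(K\)-equivalence.
\end{theorem}
\begin{proof}
By lemma \ref{Shift} the assumption of proposition \ref{Frames} holds for \(Z = H^\infty\). Let \((v, w)\) be the basis of \(P(c)\) for an arbitrary \(c \in Q\), and choose \(u \in V\) with \(q(u) = -c\). The vector \(w \in V \perp P(c)\) is isotropic and has the isotropic dual \(v + u\), so it is a frame for \(Q' = \varphi(A)\). By the two parts of the proposition both maps
\[V \rar V \perp wA = w^\perp \rar V \perp P(c)\]
are \(K\)-equivalences. Iterating and passing to the union, we see that \(V \rar V \perp P^\infty\) is a \(K\)-equivalence. We have also verified the assumption of proposition \ref{Frames} for \(Z = P^\infty\). So \(P^\infty \rar V \perp P^\infty\) is a \(K\)-equivalence too. The last claim follows, since both inclusions are natural in \(V\).

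It remains to check that the perfect group \(\elem(P^\infty)\) is the commutator subgroup of \(\funit(P^\infty)\). Any element of the latter group lies in \(\unit(W)\) for a finite subsum \(W\). It commutes with \(\funit(W^\perp)\), and this subgroup maps onto \(\funit(P^\infty) / \elem(P^\infty)\). Hence the factor-group is abelian.
\end{proof}

\section{Index}

We return to a special stable odd form ring \((R, \Delta)\) and the notation of sections \(4\) and \(5\). The last map of the exact sequence is modeled on the Fredholm index.

Take \((\alpha, z) \in \Phi\) and a decomposition \(z = \sum_{j = 1}^m v_j \otimes \inv{w_j}\). Let \((h, h')\) be the hyperbolic basis of \(H^m\). By \eqref{Error} the map
\[\beta \colon M \rar M \perp H^m, \quad u \mapsto \alpha u + \sum_j \bigl(h_j B(v_j, u) + h'_j B(w_j, u)\bigr)\]
is a morphism of quadratic modules, and it has an adjoint \(\beta^*\) with \(\beta^* \beta = 1\). So \(M \perp H^m = \beta(M) \perp W\). Since \(\alpha \inv \alpha \in 1 + I\), the projection \(1 - \beta \beta^*\) onto \(W\) is given by an element of \(S(M \perp H^m)\). Projecting its factors to \(W\), we find finitely many \(a_i, b_i \in W\) with \(u = \sum_i a_i B(b_i, u)\) for all \(u \in W\). Hence \(W\) is regular, and we put
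\[\ind(\alpha, z) = [W] - m [H] \in \gw_0(A, Q).\]

\begin{lemma}\label{Index}
The index is a well-defined homomorphism \(D_0 \rar \gw_0(A, Q)\).
\end{lemma}
\begin{proof}
Consider the following operations on the unordered list of pairs \((v_j, w_j)\):
\begin{enumerate}
\item replacing \((v_1, w_1), (v_2, w_2)\) by \((v_1 + v_2 a, w_1), (v_2, w_2 - w_1 \inv a)\);
\item inserting or deleting a pair with a zero entry;
\item interchanging the entries of a pair.
\end{enumerate}
The first and the third ones compose \(\beta\) with an automorphism of \(H^m\). If \(v_m = 0\), then \(h'_m\) lies in \(W\) and has a dual there, namely the projection of \(h_m\). The module \((W \cap {h'_m}^\perp) / h'_m A\) is the one associated with the shorter list. By lemma \ref{Metabolic}, none of the operations changes the index.

Modulo the first two operations the lists form a commutative monoid in which
\[(v, w) + (v', w \inv a) = (v + v'a, w), \quad (v, w) + (v, w') = (v, w + w').\]
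This monoid is therefore \(M \otimes_A \inv M\), so the index does not depend on the decomposition of \(z\). The third operation shows that it is invariant under \(\phi(S(M))\).

The generator \eqref{Generators} sends \((\alpha, z)\) to \(\bigl(\alpha + v \inv w, z + w \otimes \inv{w \inv a - \inv \alpha v}\bigr)\). Append the pair \((w, 0)\) to the list for \(z\), and let \((h_0, h'_0)\) be the basis of the new plane. Composing \(\beta\) with the Eichler transformation
\[h'_0 \mapsto h'_0, \quad h_0 \mapsto h_0 + v + h'_0 a, \quad u \mapsto u - h'_0 B(v, u) \text{ for } u \in M \perp H^m,\]
we obtain the map \(\beta\) of the new element. So the index is defined on \(D_0\).

Finally, for a product \eqref{Product} use the pairs \((\inv{\alpha'} v_j, \inv{\alpha'} w_j)\) together with the list for \(z'\). The resulting map is \((\beta \perp \mathrm{id}) \beta'\), and the complement to its image is isomorphic to \(W \perp W'\).
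\end{proof}

\begin{prop}\label{LowDegrees}
The sequence
\[\funit(F_0) \rar \unit(R, \Delta) \rar D_0 \xrightarrow{\ind} \gw_0(A, Q)\]
is exact, where the middle map is \(g \mapsto (g, 0)\).
\end{prop}
\begin{proof}
The class of \((g, 0)\) is trivial if and only if \(g = 1 + \mu(x)\) for some \((x, \inv x) \in \Theta(M)\). This holds for \(g\) from the image of \(\funit(F_0)\). Conversely, by lemma \ref{Adjust} such an element has a lift \(u \in \Theta(F_0)\) with \(\ell(u) = 0\). Then \(1 + \pi(u)\) is invertible, because \(J_0\) is nilpotent. So it lies in \(\funit(F_0)\) and maps to \(g\).

Clearly, \(\ind(g, 0) = 0\). Now suppose that \(\ind(\alpha, z) = 0\) and keep the above notation. Identify \(H^m\) with \(\eps M \leq H^\infty\), where the hermitian idempotent \(\eps\) is a sum of \(e_i\) annihilating \(\alpha - 1\) and all \(v_j\), \(w_j\). Let \(x_1 = \sum_j h_j \otimes \inv{v_j}\) and \(x_2 = \sum_j h'_j \otimes \inv{w_j}\). We replace \((\alpha, z)\) by the equivalent element
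\[\phi(\inv z) \dotplus (x_2, 0) \dotplus (x_1, 0) \dotplus (\alpha, z) = \bigl(\alpha + \mu(x_1 + x_2), -\inv{x_1} - \inv{x_2}\bigr).\]
Now \(z (1 - \eps) = 0\), and on \((1 - \eps) M\) the new \(\alpha\) coincides with the old \(\beta\). Hence \(\eps' = 1 - \alpha (1 - \eps) \inv \alpha \in I\) is a hermitian idempotent and \(\eps' M \cong W\). Since the index vanishes, \(\eps M \perp W'' \cong \eps' M \perp W''\) for a regular \(W''\).

By the first two parts of lemma \ref{Metabolic}, \(W''\) embeds into \((1 - \eps) M \cong M\). Add the image of \(1 \in S(W'')\) to \(\eps\). The equation \(z (1 - \eps) = 0\) still holds, and both \(\eps M\) and \(\eps' M\) acquire an orthogonal summand isomorphic to \(W''\). So we may assume that there is an isometry \(\theta \colon \eps M \rar \eps' M\).

Write \(\eps = \sum_i a_i \inv{b_i}\) with \(a_i, b_i \in \eps M\) and let \(t = \sum_i \theta(a_i) \inv{b_i}\). The sequences \(a\) and \(\theta(a)\) have the same Gram data, so \(\inv t t = \eps\) and \((t, 0) \equiv (\eps, 0)\). The hermitian idempotents \(t \inv t\) and \(\eps'\) lie in \(I = M \inv M\) and have the same image on \(M\), hence they are equal. It follows that \(g = \alpha (1 - \eps) + t\) satisfies \(g \inv g = \inv g g = 1\) and
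\[(g, 0) = (\alpha, \mu(z)) \cdot (1 - \eps) \dotplus (t, 0) \equiv (1 - \eps, 0) \dotplus (\eps, 0) = (1, 0).\]
In other words, \(g \in \unit(R, \Delta)\).

The element \(u = (g, 0) \dotminus (\alpha, \mu(z))\) lies in \(\Delta\), and \(u \cdot (1 - \eps) = \dot 0\). So \(u = u \cdot \eps \dotplus \phi((1 - \eps) \rho(u) \eps)\). Lifting the two summands separately, we find a preimage \(\widetilde u \in \Theta(M)\) of \(u\) with \(\widetilde u \cdot (1 - \eps) = \dot 0\). Then \(\widetilde u \dotplus (\alpha, z) = (g, z')\), where \(\mu(z') = 0\) and \((1 - \eps) z' (1 - \eps) = 0\). Since \(\eps \in I\) annihilates \(\Ker(\mu)\), we have \(z' = 0\).
\end{proof}

\section{The exact sequence}

Let \(G_\bullet = \funit(F_\bullet)\). All \(G_p\) have the same image \(U'\) in \(\unit(R, \Delta)\), so there is a fibration sequence
\[\cls N_\bullet \rar \cls G_\bullet \rar \cls U'.\]
In general the plus construction does not preserve fibrations. It does in our case, because by the next lemma this fibration is trivial over \(\cls \Sigma\).

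\begin{lemma}\label{Central}
The subgroup \(N'_\bullet = N_\bullet \cap \funit(L_\bullet)\) commutes with \(\Sigma\), and \(N'_\bullet \rar N_\bullet\) is a weak equivalence.
\end{lemma}
\begin{proof}
The first claim holds since \(L_p\) is orthogonal to \(H^\infty\). Let \(h_1, h_2, \ldots\) be all vectors of the standard basis of \(H^\infty\). An element \(x \in J_p\) maps \(F_p\) to \(K_p\) and annihilates \(K_p\). Hence
\[N_p \rar \bigoplus_i K_p, \quad 1 + x \mapsto (x h_1, x h_2, \ldots)\]
is a homomorphism, compatible with the simplicial structure. Its kernel is \(N'_p\) by lemma \ref{Stabilizer}. For \(k \in K_p\) let \(x = k \otimes \inv{h_i} - h_i \otimes \inv k\). Then
\[(x, \inv x) = (k \otimes \inv{h_i}, 0) \dotplus (-h_i \otimes \inv k, 0) \dotplus \phi(h_i \otimes \inv k),\]
so \(1 + x \in N_p\). The element \(x\) sends the basis vector dual to \(h_i\) to \(k\) and the other basis vectors to zero. Thus \(N_\bullet / N'_\bullet \cong \bigoplus_i K_\bullet\) is contractible.
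\end{proof}

\begin{theorem}\label{Main}
Let \((R, \Delta)\) be a special stable odd form ring. Then
\[\cls N_\bullet \rar \cls G_\bullet^+ \rar \cls {U'}^+\]
is a fibration sequence. Its middle term is equivalent to the identity component of the Grothendieck --- Witt space of \((A, Q)\), and its base is equivalent to a covering of \(\cls{\unit(R, \Delta)}^+\). There is an exact sequence
\begin{align*}
\ldots \rar D_i \rar \gw_i(A, Q) &\rar \kunit_i(R, \Delta) \rar D_{i - 1} \rar \ldots\\
\ldots \rar D_1 \rar \gw_1(A, Q) &\rar \kunit_1(R, \Delta) \rar D_0 \xrightarrow{\ind} \gw_0(A, Q).
\end{align*}
If \(M\) has projective dimension at most \(d\), then \(\gw_i(A, Q) \rar \kunit_i(R, \Delta)\) is injective for \(i > 2d + 1\) and bijective for \(i > 2d + 2\).
\end{theorem}
\begin{proof}
The modules \(F_p\) are large and \(q(F_p) = Q\). By theorem \ref{Projective} all structure maps of the simplicial space \(p \mapsto \cls G_p^+\) are equivalences. Its homotopy colimit is \(\cls G_\bullet^+\), since homotopy colimits commute with each other. Hence \(\cls G_\bullet^+ \simeq \cls G_0^+\), and the same theorem identifies this space.

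The hyperbolic family of \((R, \Delta)\) lifts to \((S(F_0), \Theta(F_0))\) through \(S(H^\infty)\). This odd form ring maps onto \((I, \Gamma)\), which contains the parameters of all elementary transvections. So these transvections lift to \(G_0\), that is, \(\eunit(R, \Delta) \leq U'\). By lemma \ref{Closure}, \(\eunit(R, \Delta)\) is the normal closure of \(\Sigma\) both in \(U'\) and in \(\unit(R, \Delta)\). Hence \(\cls {U'}^+\) is the covering of \(\cls{\unit(R, \Delta)}^+\) with the fundamental group \(U' / \eunit(R, \Delta)\).

By lemma \ref{Central} both squares of the diagram
\[\begin{array}{ccccc}
\cls G_\bullet & \longleftarrow & \cls N'_\bullet \times \cls \Sigma & \longrightarrow & \cls N'_\bullet \times \cls \Sigma^+\\
\downarrow && \downarrow && \downarrow\\
\cls U' & \longleftarrow & \cls \Sigma & \longrightarrow & \cls \Sigma^+
\end{array}\]
are homotopy cartesian. Puppe's theorem \cite{Puppe} says that in this case the map \(T \rar \cls {U'}^+\) between the homotopy pushouts of the rows has the same homotopy fiber \(\cls N_\bullet\) as the vertical maps. The map \(\cls G_\bullet \rar T\) is a cobase change of an acyclic map, so it is acyclic. By van Kampen's theorem it kills exactly the normal closure of \(\Sigma\) in the fundamental group. These properties characterize the plus construction, so the natural map \(\cls G_\bullet^+ \rar T\) is an equivalence. This gives the fibration sequence.

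Since \(\pi_i(\cls N_\bullet) = D_i\), its homotopy sequence is the required one down to the surjection \(\gw_1(A, Q) \rar U' / \eunit(R, \Delta)\). The exactness at \(\kunit_1(R, \Delta)\) and at \(D_0\) is proposition \ref{LowDegrees}. The last claim follows from proposition \ref{Defect}.
\end{proof}

By lemma \ref{Special} the theorem covers the unitary groups of all stable odd form rings. If the \(\Lambda\)-stable rank is at most \(n - 1\), then by \cite[theorems 2 and 3]{Stab} the last row of the sequence also describes the unstable group \(\kunit_1(n; R, \Delta)\).

\begin{thebibliography}{99}

\bibitem{Armstrong} M.~A. Armstrong. On the fundamental group of an orbit space. \emph{Proc. Cambridge Philos. Soc.}, 61:639--646, 1965.

\bibitem{Bak} A.~Bak. \emph{\(K\)-theory of forms}. Princeton University Press, 1981.

\bibitem{Borel} A.~Borel. Stable real cohomology of arithmetic groups. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 7:235--272, 1974.

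\bibitem{Nine} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus, and W.~Steimle. Hermitian \(K\)-theory for stable \(\infty\)-categories III: Grothendieck--Witt groups of rings. arXiv:2009.07225.

\bibitem{Djament} A.~Djament. Sur l'homologie des groupes unitaires \`a coefficients polynomiaux. arXiv:1104.1507.

\bibitem{DoldPuppe} A.~Dold and D.~Puppe. Homologie nicht-additiver Funktoren. Anwendungen. \emph{Ann. Inst. Fourier}, 11:201--312, 1961.

\bibitem{Friedrich} N.~Friedrich. Homological stability of automorphism groups of quadratic modules and manifolds. arXiv:1612.04584.

\bibitem{GRW} S.~Galatius and O.~Randal-Williams. Homological stability for moduli spaces of high dimensional manifolds. II. \emph{Ann. of Math.}, 186:127--204, 2017.

\bibitem{GHS} V.~Gritsenko, K.~Hulek, and G.~K. Sankaran. Abelianisation of orthogonal groups and the fundamental group of modular varieties. arXiv:0810.1614.

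\bibitem{HS} F.~Hebestreit and W.~Steimle. Stable moduli spaces of hermitian forms. With an appendix by Y.~Harpaz. arXiv:2103.13911.

\bibitem{Lavrenov} A.~Lavrenov. On odd unitary Steinberg group. arXiv:1303.6318.

\bibitem{Loday} J.-L. Loday. \(K\)-th\'eorie alg\'ebrique et repr\'esentations de groupes. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 9:309--377, 1976.

\bibitem{Petrov} V.~Petrov. Odd unitary groups. \emph{J. Math. Sci.}, 130:4752--4766, 2005.

\bibitem{Puppe} V.~Puppe. A remark on ``homotopy fibrations''. \emph{Manuscripta Math.}, 12:113--120, 1974.

\bibitem{Quillen} D.~Quillen. Characteristic classes of representations. In \emph{Algebraic \(K\)-theory}, Lecture Notes in Math. 551, pages 189--216. Springer, 1976.

\bibitem{SS} H.~P. Sarwar and M.~Schlichting. The third homology of symplectic groups and algebraic \(K\)-theory. Preprint.

\bibitem{Schlichting} M.~Schlichting. Higher \(K\)-theory of forms I. From rings to exact categories. \emph{J. Inst. Math. Jussieu}, 20:1205--1273, 2021.

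\bibitem{Stab} E.~Voronetsky. Stability for odd unitary \(\mathrm K_1\). arXiv:1909.03254.

\bibitem{Twisted} E.~Voronetsky. Twisted forms of classical groups. arXiv:2004.08627.

\bibitem{Weibel} C.~Weibel. \emph{The \(K\)-book}. American Mathematical Society, 2013.

\bibitem{Yu} W.~Yu. Stability for odd unitary \(K_1\) under the \(\Lambda\)-stable range condition. \emph{J. Pure Appl. Algebra}, 217:886--891, 2013.

\end{thebibliography}

\end{document}
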